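\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Li}{{\rm Li}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\s}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}
\newcommand{\sums}{\sideset{}{^*}\sum}

\title{An unconditional Chebyshev bias\\ in almost all Hilbert class fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_d$ be the Hilbert class field of the imaginary quadratic field of discriminant $d$. Fiorilli and Jouve showed that the error in the Chebotarev density theorem for $K_d/\Q$ is usually dominated by a negative secondary term. They assumed the Riemann hypothesis, which has since been proved, and a bound on multiplicities of zeros, which remains open. With no hypothesis on multiplicities, we prove that for almost all $d$ the error is asymptotic to this secondary term at \emph{every} $x\leq |d|^{3/2-\eps}$ for which $x/|d|$ is large. We also determine the size of what remains. Up to $x=|d|^{4/3-\eps}$ it is $(x|d|)^{1/4+o(1)}$ in mean square, which exceeds the Montgomery-type prediction by a power of $|d|$. Finally, we show that the first sign change occurs by $x=|d|/2$ for a positive proportion of $d$, and not before $|d|^{3/2-\eps}$ for another positive proportion.
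\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and perspective}

Let $L/\Q$ be a Galois extension with group $G$ and root discriminant ${\rm rd}_L$. The Riemann hypothesis for $\zeta_L$ implies~\cite{LO,Se} that the number of primes up to $x$ which split completely in $L$ is
\begin{equation}\label{eq:LO}
\frac{\Li(x)}{|G|}+O\big(\sqrt x\log (x\,{\rm rd}_L)\big),\qquad \Li(x):=\int_2^x\frac{{\rm d}t}{\log t}.
\end{equation}
The squares of primes produce a negative secondary term, of size at most about $\sqrt x/\log x$. This term is the source of Chebyshev's bias, and~\eqref{eq:LO} is never precise enough to detect it. Following Rubinstein and Sarnak~\cite{RS} and Ng~\cite{Ng}, one usually detects it by assuming more about the zeros, such as the linear independence of their ordinates.

Fiorilli and Jouve~\cite{FJ} found families in which the secondary term should dominate all fluctuations. Their leading example is the Hilbert class field $K_d$ of $\Q(\sqrt d)$, where $d<0$ is a fundamental discriminant. The group $G_d={\rm Gal}(K_d/\Q)$ has order $2h(d)$, where $h(d)$ is the class number. Write $\pi_d(x)$ for the number of primes $p\leq x$ which split completely in $K_d$. By~\cite[Theorem 1.1]{FJ}, the inequality $\pi_d(x)<\Li(x)/|G_d|$ holds on a set whose lower logarithmic density tends to $1$ as $|d|\to\infty$. This is proved under two hypotheses: the Riemann hypothesis for $\zeta_{K_d}$, and a bound for the multiplicities of its zeros.

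The first hypothesis is now a theorem (see \S\ref{sec:inputs}). The second is open, and without it the available bound for the fluctuations is larger than the bias. To our knowledge, domination by the secondary term has not been established in any family of extensions of $\Q$. The unconditional biases of~\cite{FJ2} concern relative extensions in which the contributions of the zeros cancel identically.

We establish this domination for almost all $K_d$, in a polynomial range of $x$. Let $\D=\D(D)$ be the set of fundamental discriminants $d<0$ with $D<|d|\leq 2D$, so that $|\D|\asymp D$.

\begin{theorem}\label{th:main}
For every $\eps>0$ there is $\eta>0$ with the following property. If $2\leq V\leq D$, then all but $O(DV^{-\eta})$ discriminants $d\in\D$ satisfy
\begin{equation}\label{eq:main}
\pi_d(x)=\frac{\Li(x)}{|G_d|}-\Big(\frac14+O(V^{-\eta})\Big)\Li(\sqrt x)
\end{equation}
simultaneously for all $x$ in the range $V|d|\leq x\leq |d|^{3/2-\eps}$.
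\end{theorem}

There are no exceptional values of $x$. When $V$ is a small power of $D$, both the exceptional set and the error term have a power saving, and~\eqref{eq:main} improves on~\eqref{eq:LO} by a power of $x$. The range cannot begin much earlier, since no prime below $|d|/4$ splits completely (compare~\cite{Be,Fio}).

The theorem has two limitations. It does not cover every $d$, and it says nothing about $x>|d|^{3/2}$. In particular, we do not remove the multiplicity hypothesis from the statement of~\cite{FJ} about the limit $x\to\infty$. That problem remains open.

The zeros of $\zeta_{K_d}$ play no part in the proof. A prime $p\nmid d$ splits completely in $K_d$ exactly when $4p=v^2+|d|y^2$ is solvable, and we count solutions one line $y={\rm const}$ at a time. The Hardy--Littlewood heuristic assigns a density of primes to each line. Summed over all $y\in\Z$, these densities reproduce the Chebotarev main term. However, the line $y=0$, which is assigned density $1$, carries only squares. Removing it produces the bias. To justify the heuristic, we use the fact that the integers $dy^2$ with $y\geq 1$ are distinct. A single variance estimate therefore controls all lines of all the fields at once.

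The closest earlier results concern averages over $d$. Fouvry and Iwaniec~\cite{FI} counted the primes $4p=v^2+|d|y^2$ on average over $d$, beyond $p=|d|$, in order to study low-lying zeros of class group $L$-functions. Wang~\cite{Wa} computed the murmurations of this family. The sum over lines and its limiting value $-\frac12$ appear in averaged form in his work. Ditchen~\cite{Di} proved theorems of Bombieri--Vinogradov type for binary quadratic forms. Our variance estimate follows the classical treatment of sums of a prime and a square~\cite{Mi,PZ} and the work of Baier and Zhao~\cite{BZ} on primes in quadratic progressions. We need it in a maximal form, which we prove in full. The new results are those for individual fields, uniformly in $x$, and their consequences.

Our other results are stated in~\S\ref{sec:results}. The variance estimate is proved in~\S\ref{sec:circle}. In~\S\ref{sec:singular} we sum the Hardy--Littlewood densities and extract the bias, and in~\S\ref{sec:proofs} we complete the proofs.

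\subsection{Statement of inputs}\label{sec:inputs}

Apart from textbook material~\cite{Cox,IK}, we use the following two results. Here $\chi_d=\leg d\cdot$ is the Kronecker symbol.

\begin{enumerate}
\item[\textbf{(RH)}] \emph{Every zero of a Dirichlet $L$-function in the strip $0<\Re(s)<1$ has real part $\frac12$.} This was proved by Alp\"oge with Claude~\cite{Al}. As is well known, it implies that for $\chi$ nonprincipal modulo $q$ and for every $\nu>0$,
\begin{equation}\label{eq:RH}
\Big|\sum_{k\leq M}\chi(k)\Big|+\Big|\sum_{k\leq M}\mu(k)\chi(k)\Big|\ll_\nu M^{1/2}(qM)^\nu .
\end{equation}
\item[\textbf{(QLS)}] \emph{For any complex numbers $c_q$ supported on squarefree $q\leq Q$, and every $\nu>0$,}
$$\sum_{d\in\D}\Big|\sum_{q}c_q\chi_d(q)\Big|^2\ll_\nu (DQ)^\nu(D+Q)\sum_q|c_q|^2 .$$
This is Heath-Brown's quadratic large sieve~\cite{HB}.
\end{enumerate}

Corollary~\ref{cor:races}, and nothing else, also uses the Riemann hypothesis for $\zeta_{K_d}$. See~\cite[Theorem 1.1]{Liu} for this result and its history. These Riemann hypotheses were proved very recently, and a reader who prefers to do so may treat them as assumptions. No other information on zeros is used.

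Throughout, $D$ is large and $\eps>0$ is small and fixed. Implied constants may depend on $\eps$. We write $e(t)=e^{2\pi it}$, and a starred sum runs over reduced residues. The notation $A\lessapprox B$ means that $A\ll_\nu D^\nu B$ for every $\nu>0$. In~\S\ref{sec:circle} it has the same meaning with $N$ in place of $D$.

\section{Statement of results}\label{sec:results}

\subsection{An explicit main term}

Let $\theta_d(x)$ be the sum of $\log p$ over the primes counted by $\pi_d(x)$. For a negative integer $\Delta\equiv0,1\bmod 4$, define
$$\s(\Delta):=\sum_{q\geq1}\frac{\mu(q)}{\varphi(q)}\leg\Delta q=\prod_p\Big(1-\frac{\leg\Delta p}{p-1}\Big),$$
and set
$$M_d(x):=\frac12\sum_{1\leq y\leq 2\sqrt{x/|d|}}\s(dy^2)\sqrt{4x-|d|y^2}.$$

\begin{theorem}\label{th:variance}
For $D\leq X\leq D^2$ we have
$$\frac1D\sum_{d\in\D}\ \sup_{x\leq X}|\theta_d(x)-M_d(x)|^2\lessapprox\frac{X^2}{D^{3/2}}.$$
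\end{theorem}

The typical error is thus at most about $XD^{-3/4}$. For $X\asymp D$ this is the square root of the main term, and it stays below $\sqrt X$ until $X=D^{3/2}$.

\subsection{The true size of the error term}

Murty, Murty and Saradha~\cite[\S3.13]{MMS} asked for the true size of the error in the Chebotarev density theorem. For $K_d$, assuming bounded multiplicities, the answer of~\cite{FJ} as $x\to\infty$ is that $\theta_d(x)$ fluctuates by about
\begin{equation}\label{eq:montgomery}
\Big(\frac{x\log|d|}{h(d)}\Big)^{1/2}=x^{1/2}|d|^{-1/4+o(1)}.
\end{equation}
This is the analogue of Montgomery's conjecture for arithmetic progressions. In a polynomial range the answer is different.

\begin{theorem}\label{th:size}
For all but $O(D^{1-\eps/4})$ discriminants $d\in\D$, and for all $X$ in the range $|d|^{1+\eps}\leq X\leq|d|^{4/3-\eps}$,
$$|d|^{-\eps}(X|d|)^{1/2}\ll\frac1X\int_X^{2X}\Big|\theta_d(x)-\frac{x}{|G_d|}+\frac{\sqrt x}2\Big|^2{\rm d}x\ll|d|^{\eps}(X|d|)^{1/2}.$$
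\end{theorem}

The fluctuations have size $(x|d|)^{1/4}$, which exceeds~\eqref{eq:montgomery} by the factor $(d^2/x)^{1/4}$. Hence a bound of Montgomery's strength cannot hold uniformly in the range $x\geq|G_d|^{c}$ for any $c<\frac83$, even after the bias has been subtracted.

\subsection{Races and first sign changes}

For a conjugacy class $C\subset G_d$, let $\pi(x;C)$ count the unramified primes $p\leq x$ with Frobenius class $C$. For a class function $t$, put $\pi(x;t)=\sum_Ct(C)\pi(x;C)$. Let $r(g)$ be the number of square roots of $g$ in $G_d$. The first part of the next statement decides, in our range, the two races studied in~\cite[\S2.3.2]{FJ}.

\begin{corollary}\label{cor:races}
Let $V$ be large enough, let $d$ be non-exceptional in Theorem~\ref{th:main}, and let $V|d|\leq x\leq|d|^{3/2-\eps}$.
\begin{enumerate}
\item If $C$ is any class acting nontrivially on $\sqrt d$, then
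\begin{align*}
\frac{\pi(x;C)}{|C|}-\pi_d(x)&=\Big(\frac14+O(V^{-\eta})\Big)\Li(\sqrt x),\\
\pi(x;1-r)&=\Big(\frac14+O(V^{-\eta})\Big)h(d)\,\Li(\sqrt x).
\end{align*}
\item We have $\pi(x;C)/|C|>\pi_d(x)$ for all but $O((\log|d|)^4)$ classes $C$.
\end{enumerate}
\end{corollary}

Next, define the Skewes number
$$x_d:=\inf\{x>2:\pi_d(x)>\Li(x)/|G_d|\}.$$
Theorem~\ref{th:main} shows that $x_d$ rarely lies between $V|d|$ and $|d|^{3/2-\eps}$ when $V$ is large. Both sides of this gap are occupied.

\begin{theorem}\label{th:skewes}
Each of the following holds for $\gg D$ discriminants $d\in\D$:
$$\text{\rm(1)}\quad x_d\leq|d|/2;\qquad\qquad\text{\rm(2)}\quad x_d\geq|d|^{3/2-\eps}.$$
\end{theorem}

For Skewes numbers of highly biased races in arithmetic progressions, see Bailleul, Hayani and Untrau~\cite{BHU}.

\section{Prime values of quadratic polynomials \emph{via} the circle method}\label{sec:circle}

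Write a negative integer $\Delta\equiv 0,1\bmod 4$ as $\Delta=j-4n$, with $j\in\{0,1\}$ and $n\geq1$. Put
$$f_\Delta(a):=a^2+ja+n,\qquad \ell_\Delta(x):=\sqrt{\max(4x-|\Delta|,0)}.$$
There are $\ell_\Delta(x)+O(1)$ integers $a$ with $f_\Delta(a)\leq x$. Let $S_\Delta(N,x)$ be the sum of $\log f_\Delta(a)$ over those $a\in\Z$ for which $f_\Delta(a)$ is a prime in $(N,x]$. Let $\s_R(\Delta)$ be the part of the series $\s(\Delta)$ with $q\leq R$.

In this section $N$ is large, $\nu_0\in(0,\frac14)$ is fixed, and $R:=N^{1/2-\nu_0}$. Implied constants may depend on $\nu_0$.

\begin{proposition}\label{prop:lines}
We have
$$\sum_{|\Delta|\leq8N}\ \sup_{N\leq x\leq2N}\big|S_\Delta(N,x)-\s_R(\Delta)(\ell_\Delta(x)-\ell_\Delta(N))\big|^2\lessapprox \frac{N^2}{R}.$$
\end{proposition}

We compare $\Lambda$ with the approximation, used in this way by Heath-Brown~\cite{HB2},
$$\Lambda_R(m):=\sum_{q\leq R}\frac{\mu(q)}{\varphi(q)}\sums_{b\bmod q}e(bm/q).$$
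Since $R^2\leq N$, the large sieve in dual form gives, for any coefficients $c_{b,q}$,
\begin{equation}\label{eq:LS}
\sum_{n\leq3N}\Big|\sum_{q\leq R}\ \sums_{b\bmod q}c_{b,q}\,e(bn/q)\Big|^2\ll N\sum_{b,q}|c_{b,q}|^2 .
\end{equation}
Fix a smooth function $W$ supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. Define
$$g(m):=W(m/N)(\Lambda(m)-\Lambda_R(m)),\qquad F(\alpha):=\sum_mg(m)e(m\alpha).$$
By~\eqref{eq:LS} and Parseval's identity, $\int_0^1|F|^2\lessapprox N$.

\begin{lemma}\label{lem:major}
If $q,B\geq1$ and $qB\leq R$, then
$$\sums_{b\bmod q}\int_{|\beta|\leq2B/N}|F(b/q+\beta)|^2\,{\rm d}\beta\lessapprox qB.$$
\end{lemma}

\begin{proof}
Put $I(\beta):=\int W(v/N)e(v\beta)\,{\rm d}v$, so that $I(\beta)\ll_AN(1+N|\beta|)^{-A}$ for every $A$. Every fraction other than $b/q$ with denominator at most $R$ lies at distance at least
$$\frac1{qR}-\frac{2R}{qN}\geq\frac1{2R^2}=\frac{N^{2\nu_0}}{2N}$$
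from $b/q+\beta$. By Poisson summation, the contribution of $\Lambda_R$ to $F(b/q+\beta)$ is therefore $-\mu(q)I(\beta)/\varphi(q)+O(1)$.

For $-\frac12\leq\Re(s)\leq2$, the Mellin transform of $W(v/N)e(v\beta)$ is $\ll_AN^{\Re(s)}(1+|s|/B)^{-A}$. Fix $\nu>0$. Shifting contours to $\Re(s)=-\frac12$ and using RH, we obtain for each $\chi\bmod q$
$$\sum_m\Lambda(m)\chi(m)W(m/N)e(m\beta)=1_{\chi=\chi_0}I(\beta)-U_\chi(\beta)+O((\log N)^2),$$
where
$$U_\chi(\beta):=\int W(v/N)e(v\beta)\sum_{|\gamma|\leq BN^\nu}v^{-1/2+i\gamma}\,{\rm d}v.$$
Here $\gamma$ runs over the ordinates of the nontrivial zeros attached to the primitive character inducing $\chi$. Each unit interval contains $O(\log N)$ of these ordinates. By Plancherel's theorem,
$$\int_\R|U_\chi(\beta)|^2\,{\rm d}\beta\ll\sum_{\gamma,\gamma'}(1+|\gamma-\gamma'|)^{-2}\ll BN^{\nu}(\log N)^2.$$

Now expand $e(bm/q)$ in characters modulo $q$. The terms with $(m,q)>1$ contribute $O((\log N)^2)$. The Gauss sum of $\chi_0$ is $\mu(q)$, so the main terms cancel and
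$$F(b/q+\beta)=-\frac1{\varphi(q)}\sum_{\chi\bmod q}\tau(\overline\chi)\chi(b)\big(U_\chi(\beta)+O((\log N)^2)\big)+O((\log N)^2).$$
The inner error terms do not depend on $b$. Orthogonality in $b$ and the bound $|\tau(\overline\chi)|^2\leq q$ give the lemma, since $\nu$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:FT}
Let $T(\alpha):=\sum_{|a|\leq2\sqrt N}e(a\xi-\alpha(a^2+ja))$. Uniformly in $\xi\in\R$ and $j\in\{0,1\}$,
$$\int_0^1|F(\alpha)T(\alpha)|^2\,{\rm d}\alpha\lessapprox N^2/R.$$
\end{lemma}

\begin{proof}
By Dirichlet's theorem we may write $\alpha=b/q+\beta$ with $(b,q)=1$, $q\leq\sqrt N$ and $|\beta|\leq1/(q\sqrt N)$. Put $\lambda:=q(1+N|\beta|)\leq2\sqrt N$. We claim that
\begin{equation}\label{eq:weyl}
|T(\alpha)|^2\lessapprox N/\lambda .
\end{equation}
Weyl's inequality gives $|T(\alpha)|^2\lessapprox N/q'+\sqrt N+q'$ whenever $b'/q'$ is reduced and $|\alpha-b'/q'|\leq q'^{-2}$. If $N|\beta|\leq1$, we take $b'/q'=b/q$. Otherwise, choose $b'/q'$ with $q'\leq2/(q|\beta|)$ and $|\alpha-b'/q'|\leq q|\beta|/(2q')$. This fraction differs from $b/q$, so
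$$1\leq qq'|\beta|+\tfrac12q^2|\beta|\leq qq'|\beta|+\tfrac12.$$
Thus $q'\asymp1/(q|\beta|)\asymp N/\lambda$, and~\eqref{eq:weyl} follows.

The points with $\lambda>R$ contribute $\lessapprox(N/R)\int_0^1|F|^2\lessapprox N^2/R$. Sort the remaining points according to $q$ and to the power of two $B$ for which $B\leq1+N|\beta|<2B$. By~\eqref{eq:weyl} and Lemma~\ref{lem:major}, each pair $(q,B)$ contributes $\lessapprox N$. Their total is $\lessapprox NR\leq N^2/R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lines}]
Fix $j$, so that the sum is over a set of integers $n\leq3N$. The condition $N<f_\Delta(a)\leq x$ defines at most two intervals of integers, contained in $[-2\sqrt N,2\sqrt N]$. Let $J$ range over the intervals of integers in this range. Since $\s_R(\Delta)\ll\log N$, the expression inside the absolute value is $\ll E_1(n)+E_2(n)+E_3(n)+\log N$, where
$$E_1(n):=\max_J\Big|\sum_{a\in J}g(f_\Delta(a))\Big|,\qquad E_2(n):=\max_J\Big|\sum_{a\in J}\big(\Lambda_R(f_\Delta(a))-\s_R(\Delta)\big)\Big|,$$
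and $E_3(n)$ is the sum of $\Lambda(f_\Delta(a))$ over those $a$ for which $f_\Delta(a)\leq2N$ is a proper prime power.

\emph{The term $E_1$.} We detect $a\in J$ by additive characters. With $k(\xi):=\min(5\sqrt N,\|\xi\|^{-1})$, this gives
$$E_1(n)\leq\int_0^1k(\xi)\Big|\int_0^1F(\alpha)T(\alpha)e(-n\alpha)\,{\rm d}\alpha\Big|\,{\rm d}\xi .$$
We have $\int_0^1k\ll\log N$. The inequalities of Minkowski and Bessel, followed by Lemma~\ref{lem:FT}, give $\sum_nE_1(n)^2\lessapprox N^2/R$.

\emph{The term $E_2$.} The polynomial $f_\Delta$ has $1+\leg\Delta p$ roots modulo $p$, also for $p=2$. For squarefree $q$, the mean of $\sum^*_{b\bmod q}e(bf_\Delta(a)/q)$ over $a\bmod q$ is therefore $\leg\Delta q$. Hence
$$\sum_{a\in J}\big(\Lambda_R(f_\Delta(a))-\s_R(\Delta)\big)=\sum_{q\leq R}\frac{\mu(q)}{\varphi(q)}\sums_{b\bmod q}e(bn/q)\sum_{c\bmod q}u_q(c)e(bc/q),$$
where
$$u_q(c):=\#\{a\in J:a^2+ja\equiv c\bmod q\}-\frac{|J|}q\#\{a\bmod q:a^2+ja\equiv c\bmod q\}.$$
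Complete periods in $J$ contribute nothing to $u_q(c)$, so $|u_q(c)|\leq2^{\omega(q)}$. Also $\sum_c|u_q(c)|\leq2|J|$. Thus $\sum_c|u_q(c)|^2\lessapprox|J|$. By~\eqref{eq:LS} and Parseval's identity modulo $q$,
$$\sum_{n\leq3N}\Big|\sum_{a\in J}\big(\Lambda_R(f_\Delta(a))-\s_R(\Delta)\big)\Big|^2\lessapprox N\sum_{q\leq R}\frac{q|J|}{\varphi(q)^2}\lessapprox N|J|.$$
Every $J$ is a disjoint union of $O(\log N)$ intervals of the form $[m2^i,(m+1)2^i)$. The intervals of this form in our range have total length $O(\sqrt N\log N)$. By the Cauchy--Schwarz inequality, $\sum_nE_2(n)^2\lessapprox N^{3/2}$.

\emph{The term $E_3$.} Up to logarithms, $\sum_nE_3(n)^2$ is at most the number of solutions of
$$m-m'=(a-a')(a+a'+j)$$
with $|a|,|a'|\leq2\sqrt N$ and with $m,m'\leq2N$ proper prime powers. There are $O(N)$ solutions with $m=m'$. By the divisor bound, there are $\lessapprox N$ others.

Since $N^{3/2}\leq N^2/R$, the proposition follows.
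\end{proof}

\section{The singular series}\label{sec:singular}

\subsection{Character sums}

The function $\mu(q)/\varphi(q)$ is the Dirichlet convolution of $\mu(q)/q$ with a function $c$ such that $\sum_m|c(m)|m^{1/2}<\infty$. It follows from~\eqref{eq:RH} that for every $\nu>0$,
\begin{equation}\label{eq:tail}
\s(\Delta)-\s_Q(\Delta)\ll_\nu Q^{-1/2}(|\Delta|Q)^\nu .
\end{equation}
Comparing $\s(\Delta)$ with the Euler product of $L(1,\leg\Delta\cdot)^{-1}$, we also have
\begin{equation}\label{eq:Ssize}
0\leq\s(\Delta)\ll_\nu|\Delta|^\nu,\qquad\text{and}\qquad\s(\Delta)\gg_\nu|\Delta|^{-\nu}\ \text{ if $\Delta$ is even.}
\end{equation}

\begin{lemma}\label{lem:trunc}
For $1\leq y,R\leq D$, we have $\sum_{d\in\D}|\s(dy^2)-\s_R(dy^2)|^2\lessapprox D/R$.
\end{lemma}

\begin{proof}
The terms with $q>D^6$ are negligible by~\eqref{eq:tail}. We have $\leg{dy^2}q=\chi_d(q)1_{(q,y)=1}$. By QLS, a range $Q<q\leq2Q$ with $R\leq Q\leq D^6$ contributes $\lessapprox(D+Q)/Q\ll D/R$.
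\end{proof}

To allow $V$ to grow slowly, we need an estimate with no loss of $D^\nu$. Define
$$s_d:=\sup_{M\geq1}M^{1/4}\Big(\Big|\sum_{k>M}\frac{\chi_d(k)}k\Big|+\Big|\sum_{k>M}\frac{\mu(k)\chi_d(k)}k\Big|\Big),\qquad L_d:=L(1,\chi_d).$$
Taking $M=1$ shows that $L_d^{-1}\leq1+s_d$. For $P\geq1$, let $\D_P$ be the set of $d\in\D$ divisible by every prime $p\leq P$. In particular $\D_1=\D$.

\begin{lemma}\label{lem:sd}
If $D$ is large in terms of $P$, then $\sum_{d\in\D_P}s_d^2\ll P^{-1/3}|\D_P|$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $\Pi:=\prod_{p\leq P}p$. We have
$$|\D_P|\asymp D\prod_{p\leq P}(p+1)^{-1}\gg \frac{D}{\Pi\log2P}.$$
Let $c_k$ denote either $1$ or $\mu(k)$. Let $m_d(M)$ be the maximum of $|\sum_{k\in J}c_k\chi_d(k)/k|$ over both choices and all intervals $J\subset(M,2M]$. Then $s_d\ll\sum_MM^{1/4}m_d(M)$, where $M$ runs over powers of two. For $d\in\D_P$ the terms with $2M\leq P$ vanish. By~\eqref{eq:RH}, those with $M>D^{1/4}$ contribute $O(D^{-1/17})$.

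Let $M\leq D^{1/4}$. We enlarge $\D_P$ to the set of all multiples $\Delta\equiv0,1\bmod4$ of $\Pi$ in $[-2D,0)$. The sum of $\leg\Delta{kk'}$ over this set is $O(D/\Pi)$ when $kk'$ is a square, and $O(kk')$ otherwise. There are $O(M\log2M)$ pairs $k,k'\leq2M$ with $kk'$ a square. Decomposing $J$ into binary intervals as in the treatment of $E_2$, we obtain
$$\sum_{d\in\D_P}m_d(M)^2\ll\Big(\frac D{\Pi M}+M^2\Big)(\log2M)^3\ll\frac{D(\log2M)^3}{\Pi M}.$$
Minkowski's inequality now gives $\sum_{d\in\D_P}s_d^2\ll P^{-2/5}D/\Pi$, which suffices.
\end{proof}

\subsection{The origin of the bias}

For $Z>0$, put $\phi_y(Z):=\sqrt{\max(1-y^2/Z^2,0)}$. Define $\varrho$ and $\E_d$ by
$$\sum_{y\geq1}\phi_y(Z)=\frac{\pi Z}4-\frac12+\varrho(Z),\qquad\sum_{y\geq1}\s(dy^2)\phi_y(Z)=\frac{\pi Z}{4L_d}-\frac12+\E_d(Z).$$
By the class number formula $h(d)=\sqrt{|d|}L_d/\pi$, we have the identity
\begin{equation}\label{eq:M}
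M_d(x)=\frac x{|G_d|}-\frac{\sqrt x}2+\sqrt x\,\E_d\big(2\sqrt{x/|d|}\big).
\end{equation}

Poisson summation gives $\varrho(Z)=\frac12\sum_{l\geq1}J_1(2\pi lZ)/l$, where $J_1$ is the Bessel function. For $Z\leq1$ we have $\varrho(Z)=\frac12-\frac{\pi Z}4$. Hence
\begin{equation}\label{eq:rho}
\varrho(Z)\ll\min(1,Z^{-1/2}).
\end{equation}
The function $\sum_{y\geq1}\phi_y(Z)$ is continuous and nondecreasing, and it is smaller than $\int_0^Z\phi_y(Z)\,{\rm d}y=\pi Z/4$. Thus $\varrho$ is continuous, $\varrho<\frac12$, and $\varrho$ has total variation $O(Z)$ on $(0,Z]$.

\begin{proposition}\label{prop:bias}
Let $Z\geq1$. For every $d\in\D$,
\begin{equation}\label{eq:E1}
\E_d(Z)\ll(1+s_d)^2Z^{-1/14}.
\end{equation}
If $d\in\D_P$ and $s_d\leq1$, then moreover
\begin{equation}\label{eq:E2}
\E_d(Z)=\varrho(Z)+O\big((s_d+P^{-1/2})Z\big).
\end{equation}
The implied constants are absolute.
\end{proposition}

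\begin{proof}
Write $\chi=\chi_d$. Comparing Euler factors, we see that $\s(dy^2)=\sum_{k\mid y}a(k)$, where
$$a(k):=\frac{\mu^2(k)\chi(k)}{\varphi(k)}\prod_{p\nmid k}\Big(1-\frac{\chi(p)}{p-1}\Big).$$
For $\Re(s)>0$,
\begin{equation}\label{eq:A}
\sum_{k\geq1}\frac{a(k)}{k^s}=\prod_p\Big(1-\frac{\chi(p)(1-p^{-s})}{p-1}\Big)=\frac{L(1+s,\chi)}{L_d}\sum_{m\geq1}\frac{\kappa(m)}{m^s},
\end{equation}
where the last series has Euler factors
$$\Big(1-\frac{\chi(p)(1-p^{-s})}{p-1}\Big)\Big(1-\frac{\chi(p)}{p^{1+s}}\Big)\Big(1-\frac{\chi(p)}p\Big)^{-1}.$$
Each factor is $1$ plus a polynomial of degree at most two in $p^{-s}$ with coefficients $O(p^{-2})$. It equals $1$ at $s=0$, and it is identically $1$ if $p\mid d$. So for $d\in\D_P$,
$$\sum_m\kappa(m)=1,\qquad\sum_m|\kappa(m)-1_{m=1}|\,m^{1/4}\ll P^{-1/2}.$$

By~\eqref{eq:A}, we have $a(k)=L_d^{-1}\sum_{lm=k}\kappa(m)\chi(l)/l$. Summing over $l$ first, we deduce that for $K\geq1$,
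\begin{equation}\label{eq:atail}
\sum_{k\leq K}|a(k)|k^{1/2}\ll(1+s_d)K^{1/2},\qquad\sum_{k>K}a(k)\ll\frac{s_d(1+s_d)+P^{-1/2}}{K^{1/4}}.
\end{equation}
In the second bound, the term $P^{-1/2}$ comes from $m>K$, where the sum over $l$ is complete. In the same way we find $\sum_ka(k)=1$. Taking $s=1$ in the product in~\eqref{eq:A} gives $\sum_ka(k)/k=L_d^{-1}$.

Since $\sum_y\s(dy^2)\phi_y(Z)=\sum_ka(k)\sum_y\phi_y(Z/k)$, these two evaluations yield
$$\E_d(Z)=\sum_{k\geq1}a(k)\varrho(Z/k).$$
Let $1\leq K\leq Z$. By~\eqref{eq:rho} and~\eqref{eq:atail}, the terms $k\leq K$ contribute $O((1+s_d)(K/Z)^{1/2})$. By partial summation, the terms $k>K$ contribute
$$O\big((s_d(1+s_d)+P^{-1/2})ZK^{-5/4}\big).$$
The choice $P=1$, $K=Z^{6/7}$ proves~\eqref{eq:E1}. For~\eqref{eq:E2}, take $K=1$ and use $a(1)=1-\sum_{k>1}a(k)$.
\end{proof}

\subsection{The oscillating term}

\begin{proposition}\label{prop:osc}
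\leavevmode
\begin{enumerate}
\item For $1\leq Z\leq D$, we have $\sum_{d\in\D}\E_d(Z)^2\lessapprox D/Z$.
\item For every $\nu>0$, every $d\in\D$ with $D$ large in terms of $\nu$, and $20\leq Z\leq D$,
$$\int_Z^{\sqrt2Z}\E_d(z)^2\,{\rm d}z\gg_\nu D^{-\nu}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put
$$\varrho_q(Z):=\sum_{k\mid q}\mu(k)\varrho(Z/k)=\sum_{\substack{y\geq1\\(y,q)=1}}\phi_y(Z)-\frac{\pi Z\varphi(q)}{4q}+\frac{1_{q=1}}2 .$$
The series for $\s(dy^2)$ and for $L_d^{-1}$ show that
$$\E_d(Z)=\sum_{q\geq1}\frac{\mu(q)\chi_d(q)}{\varphi(q)}\varrho_q(Z).$$
By the second expression for $\varrho_q$, together with~\eqref{eq:RH} and~\eqref{eq:tail}, the terms $q>D^6$ contribute $O(1/D)$. For the other terms,~\eqref{eq:rho} gives $\varrho_q(Z)^2\lessapprox\min(1,q/Z)$. By QLS, a range $Q\leq q<2Q$ contributes
$$\lessapprox\frac{D+Q}Q\min\Big(1,\frac QZ\Big)\ll\frac DZ$$
to the sum over $d$.

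(2) We use the square-root singularities of $\E_d$ at the even integers. Let $k\in[Z+1,\sqrt2Z-1]$ be even, let $\delta:=D^{-2\nu}$, and let $z\in[k-\delta/2,k]$. Consider the second difference
$$\E_d(z+\delta)-2\E_d(z)+\E_d(z-\delta).$$
The linear part of $\E_d$ and the terms $y>k$ contribute nothing. For $y<k$ we have $\phi_y''\ll k^{-1/2}(k-y)^{-3/2}$ on $[k-\frac12,k+\frac12]$. By~\eqref{eq:Ssize}, these terms contribute $\ll_\nu\delta^2D^\nu k^{-1/2}=D^{-3\nu}k^{-1/2}$ in total. The term $y=k$ contributes
$$\s(dk^2)\phi_k(z+\delta)\gg_\nu D^{-\nu}(\delta/k)^{1/2}=D^{-2\nu}k^{-1/2},$$
and so it dominates. Squaring and integrating over $z$ gives $\int_{k-1}^{k+1}\E_d^2\gg_\nu D^{-6\nu}/k$. It remains to sum over $k$ and to replace $\nu$ by $\nu/6$.
\end{proof}

\section{Hilbert class fields: proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:variance}]
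A prime $p\nmid d$ splits completely in $K_d$ if and only if $4p=v^2+|d|y^2$ has a solution in integers~\cite{Cox}. Since $|d|>4$, there are then exactly four solutions, and two of them have $y\geq1$. Given $y$, put $\Delta=dy^2=j-4n$. Then $v=2a+j$ for an integer $a$, and the equation reads $p=f_\Delta(a)$. Consequently,
$$\theta_d(x)-\theta_d(N)=\frac12\sum_{y\geq1}S_{dy^2}(N,x)+O(\log D),$$
where the error accounts for the primes dividing $d$. By definition,
$$M_d(x)-M_d(N)=\frac12\sum_{y\geq1}\s(dy^2)\big(\ell_{dy^2}(x)-\ell_{dy^2}(N)\big).$$
Both $\theta_d$ and $M_d$ vanish up to $D/4$. It therefore suffices to bound the difference of these increments for $N\leq x\leq2N$, where $N$ is one of $O(\log D)$ values in $[D/4,X]$. Only the terms with $|d|y^2\leq8N$ are nonzero, and they have $y\leq Y:=\sqrt{8N/D}$.

Let $R=N^{1/2-\nu_0}$, so that $R\leq D$. We first replace $\s$ by $\s_R$. By Lemma~\ref{lem:trunc} and Minkowski's inequality, the sum over $d$ of the squares of the resulting errors is
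$$\lessapprox Y^2\cdot N\cdot \frac DR\ll \frac{N^2}R.$$
Next we apply the Cauchy--Schwarz inequality in $y$. Because $d$ is fundamental, the map $(d,y)\mapsto dy^2$ is injective. By Proposition~\ref{prop:lines}, the remaining sum over $d$ is therefore
$$\lessapprox \frac{YN^2}R\ll N^{2+\nu_0}D^{-1/2}.$$
Since $\nu_0$ may be taken arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:variance} and Chebyshev's inequality at $O(\log D)$ values of $X$. Outside a set $\mathcal B$ of $O(D^{1-\eps/4})$ discriminants, we obtain
\begin{equation}\label{eq:good}
\theta_d(x)-M_d(x)\ll xD^{-3/4+\eps/4}\qquad(D/4\leq x\leq D^2).
\end{equation}
For $x\leq|d|^{3/2-\eps}$, the right-hand side is $O(\sqrt xD^{-\eps/4})$. By~\eqref{eq:M} and~\eqref{eq:E1}, it follows that for $d\notin\mathcal B$ and $|d|/4\leq x\leq|d|^{3/2-\eps}$,
\begin{equation}\label{eq:theta}
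\theta_d(x)=\frac x{|G_d|}-\frac{\sqrt x}2+O\Big(\sqrt x\Big((1+s_d)^2\Big(\frac{|d|}x\Big)^{1/28}+D^{-\eps/4}\Big)\Big).
\end{equation}
This also holds for $2\leq x<|d|/4$, because there $\theta_d(x)=0$ and $x/|G_d|\ll\sqrt x/L_d$. Partial summation in~\eqref{eq:theta} gives, for $|d|\leq x\leq|d|^{3/2-\eps}$,
$$\pi_d(x)=\frac{\Li(x)}{|G_d|}-\frac{\Li(\sqrt x)}4+O\Big(\frac{\sqrt x}{\log x}\Big((1+s_d)^2\Big(\frac{|d|}x\Big)^{1/28}+D^{-\eps/4}\Big)\Big).$$
By Lemma~\ref{lem:sd} with $P=1$, we have $(1+s_d)^2\leq V^{1/56}$ for all but $O(DV^{-1/56})$ discriminants. The theorem follows with $\eta=\min(\frac1{56},\frac\eps4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:size}]
Let $d\notin\mathcal B$. For $X\leq|d|^{4/3-\eps}$ and $X\leq x\leq2X$, the bound~\eqref{eq:good} gives
$$|\theta_d(x)-M_d(x)|^2\ll X^2D^{-3/2+\eps/2}\ll D^{-\eps}(X|d|)^{1/2}.$$
With $Z=2\sqrt{X/|d|}$, the last term of~\eqref{eq:M} has mean square
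$$\frac1X\int_X^{2X}x\,\E_d\big(2\sqrt{x/|d|}\big)^2\,{\rm d}x\asymp(X|d|)^{1/2}\int_Z^{\sqrt2Z}\E_d(z)^2\,{\rm d}z.$$
The integral on the right is $\gg D^{-\eps/2}$ by Proposition~\ref{prop:osc}(2). By Proposition~\ref{prop:osc}(1), all but $O(D^{1-\eps/2})$ discriminants satisfy $\int_1^D\E_d^2\leq D^\eps$. Both bounds now follow from the triangle inequality in $L^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:races}]
The group $G_d$ is the semidirect product of the class group $\Cl$ with a group of order two acting by inversion. The $L$-functions of its irreducible characters are Dirichlet or Hecke $L$-functions, of degree at most two and conductor at most $|d|$. The Riemann hypothesis for these functions gives $\pi(x;\chi)-1_{\chi=1}\Li(x)\ll\sqrt x\log x$ for $x\geq|d|$. By Parseval's identity, as in~\cite{MMS},
\begin{equation}\label{eq:parseval}
\sum_C|C|\,\Big|\frac{\pi(x;C)}{|C|}-\frac{\Li(x)}{|G_d|}\Big|^2\ll x(\log x)^2 .
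\end{equation}
So the difference inside the absolute value exceeds $\frac18\Li(\sqrt x)$ in size for only $O((\log x)^4)$ classes. Together with~\eqref{eq:main}, this proves (2).

A class outside $\Cl$ is a coset of $\Cl^2$. By genus theory it has $2^{1-\omega(d)}h(d)=|d|^{1/2+o(1)}$ elements. The first formula in (1) thus follows from~\eqref{eq:parseval} and~\eqref{eq:main}.

For the second, note that $r=h(d)1_{\{{\rm id}\}}+2^{\omega(d)-1}1_{\Cl^2}$. By~\eqref{eq:parseval} and the Cauchy--Schwarz inequality,
$$\pi(x;1-r)=\tfrac12\Li(x)-h(d)\pi_d(x)+O(|d|^{1/3}\sqrt x).$$
It remains to insert~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:skewes}]
(1) The Euler factor of $\s(d)L_d$ at $p$ equals $(1-p^{-2})^{-1}$, $1$ or $1-(p-1)^{-2}$, according as $\chi_d(p)=-1$, $0$ or $1$. Since $\zeta(2)>1.6$, there is an absolute constant $P$ such that $\s(d)L_d>1.6$ whenever all primes $p\leq P$ are inert. This condition holds for $\gg D$ discriminants $d\in\D\setminus\mathcal B$.

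At $x=|d|/2$, only the line $y=1$ contributes to $M_d(x)$. For these $d$ we therefore have
$$M_d(x)=\tfrac12\s(d)\sqrt{|d|}=\frac{2\s(d)L_d}\pi\cdot\frac x{|G_d|}>1.01\,\frac x{|G_d|}.$$
By~\eqref{eq:good} and~\eqref{eq:Ssize}, or simply because $x/|G_d|=D^{1/2+o(1)}$, we have $\theta_d(x)\sim M_d(x)$. Hence $\pi_d(x)\geq\theta_d(x)/\log x>\Li(x)/|G_d|$ for large $D$.

(2) By~\eqref{eq:E1}, there is an absolute constant $Z_0\geq 1$ such that $\E_d(Z)\leq\frac14$ whenever $s_d\leq1$ and $Z\geq Z_0$. On $[1,Z_0]$, the continuous function $\varrho$ has maximum less than $\frac12$. Fix a sufficiently large $P$. By Lemma~\ref{lem:sd}, at least half of the $d\in\D_P$ satisfy $s_d\leq P^{-1/8}$. By~\eqref{eq:E2}, there is an absolute constant $c>0$ such that for these $d$,
$$\E_d(Z)\leq\tfrac12-2c\qquad(Z\geq1).$$

After discarding $\mathcal B$, we are left with $\gg D$ discriminants. For them,~\eqref{eq:M} and~\eqref{eq:good} give
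$$\theta_d(x)\leq\frac x{|G_d|}-c\sqrt x\qquad(|d|/4\leq x\leq|d|^{3/2-\eps}),$$
while $\theta_d(x)=0$ for smaller $x$. In the displayed range, partial summation yields
$$\pi_d(x)\leq\frac{\Li(x)+2/\log2}{|G_d|}-\frac{c\sqrt x}{\log x}<\frac{\Li(x)}{|G_d|}.$$
For $2<x<|d|/4$ we have $\pi_d(x)=0<\Li(x)/|G_d|$. Therefore $x_d\geq|d|^{3/2-\eps}$.
\end{proof}

\end{document}
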